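\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\HH{\mathbb H}
\def\E{\mathscr E}
\def\L{\mathscr L}
\def\g{\mathfrak g}
\def\Dom{\mathcal D}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SF}{SF}

\begin{document}
\title[Indicial operators without ellipticity]{Extensions of symmetric indicial operators without ellipticity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric operators $x^{-m}p(xD_x)$ on the half axis, where $p(\sigma)=\sum a_j\sigma^j$ is a Fredholm pencil of unbounded operators. For parameter-elliptic pencils, Krainer described the maximal domain by polyhomogeneous expansions and identified the signature of the adjoint pairing with a spectral flow. We remove the ellipticity assumptions. The spectral flow formula holds whenever the difference of the deficiency indices is defined. The description of the maximal domain holds, up to closure if there are infinitely many indicial roots, as soon as $\log^+\|p(\sigma)^{-1}\|=o(e^{\pi|\Re\sigma|/m})$ on a sequence of cross sections at each end of the critical strip. This is automatic if the singular values satisfy $s_n(a_j)=o((\log n)^{-j})$ for $j\ge1$. A first order example shows that in neither condition can $o$ be replaced by $O$. We also give a normal form for abstract scaling invariant symmetric operators, and deduce that Krainer's sign condition holds for all nonnegative ones.
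\end{abstract}

\maketitle

\section{Introduction}

\noindent
We first recall the problem informally. Freezing the coefficients of a differential operator at the tip of a cone produces a dilation invariant model operator. If the link of the cone and the boundary conditions on it are encoded in a pair of Hilbert spaces $E_1\hookrightarrow E_0$, this model is an \emph{indicial operator}
\begin{equation}\label{A}
A=x^{-m}p(xD_x):C_c^\infty(\R_+;E_1)\subset L^2_b(\R_+;E_0)\to L^2_b(\R_+;E_0),
\end{equation}
where $L^2_b$ refers to the measure $dx/x$, and $p(\sigma)=\sum_{j=0}^\mu a_j\sigma^j$ with $a_j\in\L(E_1,E_0)$. Suppose $A$ is symmetric, with minimal and maximal domains $\Dom_{\min}$, $\Dom_{\max}$ and deficiency indices $n_\pm$. One expects the closed extensions of $A$ to be governed by the solutions $\sum e_j\log^j(x)x^{i\sigma_0}$ of $p(xD_x)w=0$ whose exponents lie in the critical strip
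$$
S=\{\sigma\in\C;\ -m<\Im\sigma<0\}.
$$
Let $\Sigma\subset S$ be the set of these exponents, and let $\E_{\sigma_0}$ be the space of such solutions, cut off near $x=0$. Krainer \cite[Theorems 8.2 and 9.1]{Krainer} proved that
\begin{gather}
\Dom_{\max}=\Dom_{\min}\oplus\bigoplus_{\sigma_0\in\Sigma}\E_{\sigma_0},\label{Expansion}\\
n_+-n_-=\SF\bigl[p(\sigma),\ \Im\sigma=-\tfrac m2\bigr].\label{Flow}
\end{gather}
He assumes that $p$ is Fredholm and symmetric, and imposes two ellipticity conditions, (A-3) and (A-4) in \cite{Krainer}. These are symbol estimates for $(p(\sigma)\pm i\lambda^m)^{-1}$ that hold jointly in $(\lambda,\sigma)$. They force $\Sigma$ to be finite and $\|p(\sigma)^{-1}\|_{\L(E_0)}$ to decay like $|\sigma|^{-\mu}$ in $S$.

In this paper we determine what remains true without these two conditions. We keep the Fredholm and symmetry assumptions, and ask that $p$ be invertible at one point. The main result is Theorem~\ref{Main}. It shows first that \eqref{Flow} needs no further hypothesis: it is valid whenever its left side is not $\infty-\infty$. It shows next that the right side of \eqref{Expansion} is dense in $\Dom_{\max}$, with equality if $\Sigma$ is finite, provided that one deficiency index is finite or that
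\begin{equation}\tag{G}\label{G}
\liminf_{R\to\pm\infty}e^{-\pi|R|/m}\int_0^m\log^+\|p(R-iy)^{-1}\|_{\L(E_0,E_1)}\,\sin\frac{\pi y}{m}\,dy=0
\end{equation}
for both signs. Thus the inverse may grow doubly exponentially, and it has to be controlled only on a sequence of cross sections. Under the same hypothesis we compute $n_+$ and $n_-$ separately, classify all dilation invariant closed extensions, and describe the Friedrichs and Krein extensions.

Condition \eqref{G} is automatic if $s_n(a_j)=o((\log n)^{-j})$ for $j\geq1$, where $s_n$ denotes the singular values (Theorem~\ref{Singular}). In particular, for differential pencils on a closed manifold with $a_0$ elliptic and the other coefficients of lower order, no ellipticity with respect to $\sigma$ is needed.

It is natural to ask whether \eqref{Expansion} is simply true for all Fredholm pencils with $\Sigma$ finite. It is not. Theorem~\ref{Counter} gives first order pencils with compact embedding $E_1\hookrightarrow E_0$ that have no indicial roots at all, while $n_+=n_-=\infty$. They miss \eqref{G} by an arbitrarily small constant and satisfy $s_n(a_1)=O(1/\log n)$. So both conditions are optimal, and Corollary~\ref{Majorant} identifies exactly which bounds on $\|p(\sigma)^{-1}\|$ in terms of $\Re\sigma$ imply \eqref{Expansion}. We do not claim that \eqref{G} is necessary for an individual pencil.

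Sections~\ref{sec-prelim} and \ref{sec-normal} concern abstract scaling invariant operators. In that setting the complete descriptions of the Friedrichs and Krein extensions and of the order relation in \cite{Krainer} rest on a \emph{sign condition}, which is verified there for elliptic indicial operators. We prove that it always holds. This follows from a normal form in which the operator is an imaginary shift followed by a bounded holomorphic multiplier. Section~\ref{sec-indicial} brings \eqref{A} into the same form. The main theorem then comes from a Phragm\'en--Lindel\"of argument applied to the integrand of Green's formula. No parametrix is constructed.

\medskip

\noindent
For elliptic cone operators on compact manifolds, the description of the maximal domain, the adjoint pairing and the Friedrichs extension is due to Lesch \cite{Lesch} and Gil and Mendoza \cite{GilMendoza}. The closest earlier work is \cite{Krainer}, whose local results on analytic crossings we use; its application in \cite{KrainerCobordism} retains the ellipticity assumptions. The model operators of Section~\ref{sec-prelim} were studied for scalar multipliers by Tanimoto \cite{Tanimoto}. He computed deficiency indices from the inner-outer factorization, including singular factors with mass at infinity, and our counterexample realizes this effect with a polynomial pencil. Combining the polar decomposition with the Stone--von Neumann theorem for such operators goes back at least to Schm\"udgen \cite{Schmuedgen}, and a related characterization of multipliers on a strip appears in Longo and Witten \cite{LongoWitten}. Proving completeness by Phragm\'en--Lindel\"of arguments and determinant bounds is classical for operator pencils, see \cite{GohbergKrein,Shkalikov}. The group behind the counterexample is a variant of the Riemann--Liouville boundary group \cite{HillePhillips}. Statement numbers in \cite{Krainer} refer to the arXiv version of July 2021.

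\section{Preliminaries}\label{sec-prelim}

\noindent
Hilbert spaces are complex and separable, and inner products are linear in the first argument. Let $\kappa_\varrho=\varrho^{i\g}$, $\varrho>0$, be a strongly continuous unitary group on $H$. Let $A$ be a densely defined symmetric operator with $\kappa_\varrho$-invariant domain such that $A=\varrho^m\kappa_\varrho A\kappa_\varrho^{-1}$, where $m>0$. Write $A_{\min}=\overline A$ and $A_{\max}=A^*$, and give their domains the graph norm. The numbers $n_\pm=\dim\ker(A_{\max}\mp i)$ may be infinite. By von Neumann's formula the pairing
$$
[u,v]=\tfrac1i\bigl(\langle A_{\max}u,v\rangle-\langle u,A_{\max}v\rangle\bigr)
$$
makes $\hat\E_{\max}=\Dom_{\max}/\Dom_{\min}$ a Krein space with positive and negative indices $n_+$ and $n_-$. If $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$ is closed, then its orthogonal companion $\Dom^{[\perp]}$ is the domain of the adjoint, and $\Dom^{[\perp][\perp]}=\Dom$.

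Since $A_{\max}\kappa_\varrho=\varrho^m\kappa_\varrho A_{\max}$, the group is strongly continuous on $\Dom_{\max}$, preserves $\Dom_{\min}$, and satisfies $[\kappa_\varrho u,\kappa_\varrho v]=\varrho^m[u,v]$. It induces a group $\hat\kappa_\varrho=\varrho^{i\hat\g}$ on $\hat\E_{\max}$, and $\hat\g+i\frac m2$ is symmetric for $[\cdot,\cdot]$. For closed invariant $\Dom$, the generator on $\Dom/\Dom_{\min}$ is induced by $\g$ on $\{u\in\Dom\cap\Dom(\g);\ \g u\in\Dom\}$, see \cite[II.2.3, II.2.4]{EngelNagel}.

Put $\sigma^\star=\overline\sigma-im$, and $P^\sharp(\sigma)=P(\sigma^\star)^*$ for operator functions. We call $\Im\sigma=-\frac m2$ the \emph{central line}. The nontangential limits of a function $f$ on $S$ at $s$ and at $s-im$, $s\in\R$, are denoted by $f^+(s)$ and $f^-(s)$. By the Luzin--Privalov theorem a meromorphic function on $S$ is determined by these limits on any set of positive measure. For this and the other function theoretic facts below see \cite{Duren,Koosis,RosenblumRovnyak}.

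Let $E$ be a Hilbert space and $L^2=L^2(\R,\frac{ds}{2\pi};E)$. The Hardy space $\HH$ consists of the holomorphic $f:S\to E$ with bounded $L^2$-norms on horizontal lines, and $\|f\|_\HH^2=\|f^+\|^2+\|f^-\|^2$. The function $\|f(\sigma)\|^2$ has a harmonic majorant, and
\begin{equation}\label{Point}
\|f(s-iy)\|\le C\|f\|_\HH\,(y(m-y))^{-1/2}.
\end{equation}
We identify $f$ with $f^+\in L^2$. The Mellin transform $Mu(s)=\int_0^\infty x^{-is}u(x)\frac{dx}x$ carries the dilation $u(x)\mapsto u(\varrho x)$ to multiplication by $\varrho^{is}$. It carries $x^{-m}$ to the selfadjoint operator $\Delta f=f^-$ with domain $\HH$. A scalar function in $H^1(S)$, that is, a holomorphic function with bounded $L^1$-norms on horizontal lines, has the same integral over all horizontal lines, including the two boundary lines.

Let $P:S\to\L(E)$ be bounded and holomorphic with $P^\sharp=P$. Its strong boundary values satisfy $P^-=(P^+)^*$. We consider the \emph{model operator}
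$$
A_P=P^-\Delta:\HH\subset L^2\to L^2,\qquad \kappa_\varrho=\varrho^{is}.
$$
By a principal part at $\sigma_0$ we mean a function $\sum_{j=1}^\ell e_j(\sigma-\sigma_0)^{-j}$.

\begin{lemma}\label{Model}
\begin{enumerate}[(a)]
\item $A_P$ is symmetric, and $u\in\Dom_{\max}$ if and only if $P^+u=h_u^+$ for some $h_u\in\HH$. In this case $A_{\max}u=h_u^-$.
\item Let $k$ be the sum of an element of $\HH$ and a principal part at $\sigma_0\in S$. Then $k^+\in\Dom_{\max}$ if and only if $Pk$ is holomorphic at $\sigma_0$. In this case $h_{k^+}=Pk$, and
$$
[k^+,v]=\res_{\sigma=\sigma_0}\langle k(\sigma),h_v(\sigma^\star)\rangle,\qquad v\in\Dom_{\max}.
$$
\item Every eigenvalue of $\hat\g$ lies in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $P^-$ is bounded, $A_P^*=\Delta P^+$. Together with $P\HH\subset\HH$ this gives (a).

The first assertion of (b) follows from (a) and boundary uniqueness. The function $\langle k(\sigma),h_v(\sigma^\star)\rangle$ has the boundary value $\langle k^+,A_{\max}v\rangle_E$ on $\R$, and $\langle k^-,P^+v\rangle_E=\langle A_{\max}k^+,v\rangle_E$ on $\R-im$. It lies in $H^1(S)$ after subtracting a rational function that is $O(|\sigma|^{-2})$ and whose only pole in $\overline S$ is $\sigma_0$. So the residue theorem applies and yields the formula.

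For (c), let $\hat\g\hat u=\lambda\hat u$ and choose $v$ with $[u,v]\ne0$. By the Riemann--Lebesgue lemma,
$$
i\varrho^{i\lambda}[u,v]=\varrho^m\langle\kappa_\varrho A_{\max}u,v\rangle-\langle\kappa_\varrho u,A_{\max}v\rangle=o(1+\varrho^m)
$$
both as $\varrho\to0$ and as $\varrho\to\infty$. Hence $0<-\Im\lambda<m$.
\end{proof}

We will use the following local results \cite[Theorems B.2 and B.3]{Krainer}. Let $q(\sigma):E_1\subset E_0\to E_0$ be a holomorphic Fredholm family with $q(\sigma^\star)^*=q(\sigma)$, defined near a point $\sigma_0$ of the central line and invertible for $\sigma\neq\sigma_0$. Equip the space of principal parts $k$ at $\sigma_0$ for which $qk$ is holomorphic with the form $\res_{\sigma_0}\langle q(\sigma)k(\sigma),k'(\sigma^\star)\rangle$.
\begin{enumerate}[(L1)]
\item This form is nondegenerate. Its signature is $\SF_{\sigma_0}[q]$, the spectral flow of $q$ across $\sigma_0$ along the central line.
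\item If $q\ge0$ on the central line, then exactly one Lagrangian subspace is invariant under multiplication by $\sigma$.
\end{enumerate}
We set $\SF_{\sigma_0}=0$ for $\sigma_0$ off the central line.

\section{A normal form and the sign condition}\label{sec-normal}

\noindent
Let $A$ be any operator as at the beginning of Section~\ref{sec-prelim}. We prove the following two theorems.

\begin{theorem}\label{Normal}
The space $\ker A_{\min}$ reduces $A_{\min}$ and $\kappa_\varrho$. On its orthogonal complement the pair $(A_{\min},\kappa_\varrho)$ is unitarily equivalent to a pair $(A_P,\varrho^{is})$, where $P^-(s)$ is an isometry for almost every $s$.

If $n_\pm<\infty$, then $P(\sigma)$ is Fredholm on $S$ and invertible outside $\spec(\hat\g)$, and $n_+-n_-=\sum_{\sigma_0}\SF_{\sigma_0}[P]$.
\end{theorem}

\begin{theorem}\label{Sign}
Suppose $A\ge0$. Let $\sigma_0$ lie on the central line and $\hat u\in\ker(\hat\g-\sigma_0)^\ell$. Then $[(\hat\g-\sigma_0)^{\ell-1}\hat u,\hat u]$ vanishes if $\ell$ is odd, and is nonnegative if $\ell$ is even.

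In particular, every nonnegative $A$ with finite deficiency indices satisfies the sign condition \cite[Definition 4.3]{Krainer}, and that hypothesis can be deleted from \cite[Theorems 4.4, 5.1 and 5.2]{Krainer}.
\end{theorem}

\begin{lemma}\label{Root}
Suppose $P^-$ is isometric, and let $\sigma_0\in S$. For $A_P$, the map $k\mapsto k^++\Dom_{\min}$ identifies $\ker(\hat\g-\sigma_0)^\ell$ with the space of principal parts $k$ at $\sigma_0$ of order at most $\ell$ for which $Pk$ is holomorphic. The operator $\hat\g$ corresponds to multiplication by $\sigma$.
\end{lemma}
\begin{proof}
The graph norm of $A_P$ is the norm of $\HH$, so $\Dom_{\min}=\HH$ and the map is injective. Modulo $\HH$ the function $\varrho^{i\sigma}k$ equals its principal part, which gives the action of $\hat\g$. We prove surjectivity by induction on $\ell$. A class in $\ker(\hat\g-\sigma_0)^\ell$ has a representative $u$ with $(s-\sigma_0)u=k'+f$, where $f\in\HH$ and $k'$ is a principal part of order less than $\ell$. Then
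$$
u=\frac{k'+f(\sigma_0)}{s-\sigma_0}+\frac{f-f(\sigma_0)}{s-\sigma_0}.
$$
The last term belongs to $\HH$, and Lemma~\ref{Model}(b) applies to the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Normal}]
The kernel of $A_{\min}$ is invariant and orthogonal to the range. We split it off and assume that $A_{\min}$ is injective. Let $A_{\min}=V|A_{\min}|$ be the polar decomposition, so $V$ is an isometry. By its uniqueness, $V$ commutes with $\kappa_\varrho$, and $\kappa_\varrho^{-1}|A_{\min}|\kappa_\varrho=\varrho^m|A_{\min}|$. Thus $\kappa_\varrho$ and $|A_{\min}|^{it}$ satisfy the Weyl relations. By the Stone--von Neumann theorem we may take $H=L^2$, $\kappa_\varrho=\varrho^{is}$ and $|A_{\min}|=\Delta$. Then $V$ is multiplication by a measurable family of isometries $V(s)$ of $E$.

Symmetry means $V\Delta\subset\Delta V^*$. Apply this to $(\sigma-i)^{-1}e\in\HH$ with $e\in E$. We obtain $g_e\in(\sigma-i)\HH$ with $g_e^+=V^*e$ and $g_e^-=Ve$. This function belongs to the Smirnov class, so $\|g_e(\sigma)\|\le\|e\|$ on $S$. Define $P(\sigma)e=g_e(\sigma)$. Then $P$ is bounded and holomorphic, and $P^-=V$. We have $P^\sharp=P$ because the boundary values agree. Hence $A_{\min}=A_P$.

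Now let $n_\pm<\infty$. The space $\ker A_{\max}=\ker V^*$ meets $\Dom_{\min}$ trivially, so it is finite-dimensional. It is also invariant under multiplication by bounded scalar functions, so it is zero and $V$ is unitary. Therefore $u\mapsto h_u$ induces an isomorphism $\hat\E_{\max}\cong\HH/P\HH$. Evaluation at $\sigma$ maps this space onto $E/P(\sigma)E$. Since $P(\sigma)^*=P(\sigma^\star)$, every $P(\sigma)$ is Fredholm. The set $\spec(\hat\g)$ is finite and symmetric under $\star$. Outside it both $P(\sigma)$ and its adjoint are injective by Lemma~\ref{Root}, so $P(\sigma)$ is invertible there. Only generalized eigenspaces on the central line contribute to the signature of $\hat\E_{\max}$, see \cite[Section 3]{Krainer}. Their contributions are given by Lemmas~\ref{Root} and \ref{Model}(b) and (L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sign}]
We may assume $A=A_P$ as in Theorem~\ref{Normal}. For $f\in\HH$, shifting the line of integration gives
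$$
\langle A_Pf,f\rangle=\frac1{2\pi}\int_{\Im\sigma=-m/2}\langle P(\sigma)f(\sigma),f(\sigma)\rangle\,d\sigma.
$$
The restrictions of such $f$ are dense in $L^2$ of the central line, so $P\ge0$ there. Represent $\hat u$ by $k=\sum_{j=1}^\ell e_j(\sigma-\sigma_0)^{-j}$ as in Lemma~\ref{Root}. By Lemma~\ref{Model}(b),
$$
[(\hat\g-\sigma_0)^{\ell-1}\hat u,\hat u]=\langle e_\ell,(Pk)(\sigma_0)\rangle=\lim_{\R\ni t\to0}t^\ell\langle k(\sigma_0+t),P(\sigma_0+t)k(\sigma_0+t)\rangle.
$$
The last inner product is nonnegative. As in \cite[Theorem B.3]{Krainer}, the claim follows by letting $t\to0$ from both sides.
\end{proof}

\section{Indicial operators}\label{sec-indicial}

\noindent
From now on $A$ is the operator \eqref{A}, where $m>0$, $\mu\in\N$, and $E_1\hookrightarrow E_0$ is continuous and dense. The group acts by $\kappa_\varrho u(x)=u(\varrho x)$. Our standing assumptions are the first two of \cite{Krainer} together with a nondegeneracy condition:
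\begin{enumerate}[(i)]
\item With domain $E_1$, each $p(\sigma)$, $\sigma\in\C$, is a closed Fredholm operator in $E_0$.
\item $p(\sigma^\star)^*=p(\sigma)$ as unbounded operators in $E_0$.
\item $p(\sigma):E_1\to E_0$ is invertible for at least one $\sigma$.
\end{enumerate}
By analytic Fredholm theory, $p^{-1}$ is meromorphic with Laurent principal parts of finite rank. Its set of poles $\spec_b(A)$ is discrete and symmetric under $\star$. Without (iii) every complex number would be an indicial root. Put $\Sigma=\spec_b(A)\cap S$. We abbreviate $\|p(\sigma)^{-1}\|_{\L(E_0,E_1)}$ to $\|p(\sigma)^{-1}\|$.

Fix a real $\omega\in C_c^\infty(\overline\R_+)$ that equals $1$ near $0$. For $\sigma_0\in\Sigma$ let
$$
\E_{\sigma_0}=\Bigl\{\omega w;\ w=\sum_{j=0}^ke_j\log^j(x)x^{i\sigma_0},\ k\in\N_0,\ e_j\in E_1,\ p(xD_x)w=0\Bigr\}.
$$
For $u\in\E_{\sigma_0}$ the function $Mu$ is meromorphic with values in $E_1$, has at most the pole $\sigma_0$, and decreases rapidly in horizontal strips. Passing to its principal part identifies $\E_{\sigma_0}$ with the finite-dimensional space of principal parts $k$ for which $pk$ is holomorphic. We let $\g$ act on $\E_{\sigma_0}$ by $\omega w\mapsto\omega\,xD_xw$. This corresponds to multiplication by $\sigma$, and agrees with $xD_x$ modulo $C_c^\infty(\R_+;E_1)$.

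Let $\Lambda=(1+p(-i\frac m2)^2)^{1/2}$. It is selfadjoint with domain $E_1$, and we may take $\|e\|_{E_1}=\|\Lambda e\|$. For $\sigma=s-iy\in\overline S$ put
$$
z=\frac{i\sigma}m=\frac{y+is}m,\qquad c(\sigma)=(4m^2+\sigma^2)^{-\mu z/2},\qquad W(\sigma)=c(\sigma)\Lambda^{-z}.
$$
Since $\arg(4m^2+\sigma^2)=O(\langle s\rangle^{-1})$, we have $|c(\sigma)|\asymp\langle s\rangle^{-\mu y/m}$. Also $|c|=1$ on $\R$. So $W(\sigma)$ is bounded and injective, $W(s)$ is unitary for real $s$, and $W^\sharp=c^\sharp\Lambda^{z-1}$.

\begin{proposition}\label{Reduction}
There is a bounded, strongly continuous function $P:\overline S\to\L(E_0)$, holomorphic in $S$, such that $P^\sharp=P$ and
\begin{equation}\label{PW}
P(\sigma)W(\sigma)^{-1}e=W^\sharp(\sigma)p(\sigma)e,\qquad e\in E_1.
\end{equation}
For $\sigma\in\overline S\setminus\spec_b(A)$ the operator $P(\sigma)$ is invertible, and
\begin{equation}\label{Pinv}
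\|P(\sigma)^{-1}\|\le C\langle\sigma\rangle^\mu\max\{\|p(\sigma)^{-1}\|,\|p(\sigma^\star)^{-1}\|\}.
\end{equation}
The unitary map $u\mapsto W(s)^{-1}Mu(s)$ carries $A_{\min}$ to $\overline{A_P}$ and $\kappa_\varrho$ to $\varrho^{is}$.
\end{proposition}
\begin{proof}
Fix $\sigma$ and $e,f\in E_1$, and apply the three lines theorem on $0\le\Re\zeta\le1$ to
$$
\langle p(\sigma)\Lambda^{-\zeta}e,\Lambda^{\overline\zeta-1}f\rangle\quad\text{and}\quad\langle p(\sigma)^{-1}\Lambda^{1-\zeta}e,\Lambda^{\overline\zeta}f\rangle.
$$
On $\Re\zeta=1$ we estimate directly, and on $\Re\zeta=0$ we first pass to the adjoint using (ii). This gives
\begin{align*}
\|\Lambda^{\zeta-1}p(\sigma)\Lambda^{-\zeta}\|_{\L(E_0)}&\le\max\{\|p(\sigma)\|,\|p(\sigma^\star)\|\}\le C\langle\sigma\rangle^\mu,\\
\|\Lambda^{\zeta}p(\sigma)^{-1}\Lambda^{1-\zeta}\|_{\L(E_0)}&\le\max\{\|p(\sigma)^{-1}\|,\|p(\sigma^\star)^{-1}\|\}
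\end{align*}
for the extensions by continuity from $E_1$, the second for $\sigma\notin\spec_b(A)$.

Take $\zeta=z$ and note that $|cc^\sharp|\asymp\langle\sigma\rangle^{-\mu}$. Then $W^\sharp pW$ extends to a uniformly bounded family $P$. Its holomorphy, strong continuity and symmetry are clear on $E_1$, and extend by density. The identity $P=W^\sharp pW$ extends by continuity from $E_1$ to $\Dom(\Lambda^{1-\Re z})=W^{-1}E_1$, which is \eqref{PW}. By \eqref{PW}, the extension of $W^{-1}p^{-1}(W^\sharp)^{-1}$ is a right inverse of $P(\sigma)$, and it obeys \eqref{Pinv}. The adjoint $P(\sigma^\star)$ is surjective as well, so $P(\sigma)$ is invertible.

Let $\mathcal X=H^\mu_b(\R_+;E_1)\cap x^mH^\mu_b(\R_+;E_1)$, where $H^\mu_b$ is the Sobolev space in the variable $\log x$. The map $u\mapsto W^{-1}Mu$ is bounded from $\mathcal X$ to $\HH$. Its range contains $e^{-\varepsilon\sigma^2}1_{[1,N]}(\Lambda)f$ for all $f\in\HH$ and $\varepsilon,N>0$, and is therefore dense. Since $C_c^\infty(\R_+;E_1)$ is dense in $\mathcal X$, its image is a core for $\overline{A_P}$. Finally, for $u\in C_c^\infty(\R_+;E_1)$ we get from \eqref{PW}
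$$
A_P(W^{-1}Mu)(s)=W(s)^*p(s-im)Mu(s-im)=W(s)^{-1}M(Au)(s).\qedhere
$$
\end{proof}

We use this equivalence tacitly. For $v\in\Dom_{\max}$ we thus have $h_v\in\HH$, and we put
$$
\tilde v=P^{-1}h_v .
$$
This is meromorphic in $S$ with poles in $\Sigma$. By \eqref{Pinv}, $P^{-1}$ is locally bounded, hence strongly continuous, on $\overline S\setminus\spec_b(A)$. So $W\tilde v$ has the boundary values $Mv$ on $\R$. In other words, $Mv$ continues meromorphically to $S$ as $W\tilde v$. It has the same poles as $\tilde v$, because $W(\sigma)$ is injective.

\begin{proposition}\label{Components}
Let $\sigma_0\in\Sigma$. Then $\E_{\sigma_0}\subset\Dom_{\max}$, and
\begin{equation}\label{Green}
[u,v]=\res_{\sigma=\sigma_0}\langle p(\sigma)Mu(\sigma),Mv(\sigma^\star)\rangle,\qquad u\in\E_{\sigma_0},\ v\in\Dom_{\max}.
\end{equation}
A function $v\in\Dom_{\max}$ is orthogonal to $\E_{\sigma_0}$ for $[\cdot,\cdot]$ if and only if $Mv$ is holomorphic at $\sigma_0^\star$. For each $v\in\Dom_{\max}$ there is a unique $v_{\sigma_0}\in\E_{\sigma_0}$ such that $M(v-v_{\sigma_0})$ is holomorphic at $\sigma_0$. The map $v\mapsto v_{\sigma_0}$ is continuous and vanishes on $\Dom_{\min}$.
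\end{proposition}
\begin{proof}
For $u\in\E_{\sigma_0}$, Lemma~\ref{Model}(b) applies to $k=W^{-1}Mu$, since $Pk=W^\sharp pMu$ is holomorphic. Moreover, for any $E_1$-valued $g$, \eqref{PW} gives
\begin{equation}\label{Transfer}
\langle W(\sigma)^{-1}g(\sigma),h_v(\sigma^\star)\rangle=\langle p(\sigma)g(\sigma),Mv(\sigma^\star)\rangle .
\end{equation}
Taking $g=Mu$ proves \eqref{Green}. Hence $v$ is orthogonal to $\E_{\sigma_0}$ if $Mv$ is holomorphic at $\sigma_0^\star$.

Conversely, let $v$ be orthogonal to $\E_{\sigma_0}$, and let $\phi$ be an $E_0$-valued polynomial. Choose $u\in\E_{\sigma_0}$ such that $g=Mu-p^{-1}\phi$ is holomorphic at $\sigma_0$. Then \eqref{Transfer} is holomorphic there, and so
$$
0=[u,v]=\res_{\sigma_0}\langle\phi(\sigma),Mv(\sigma^\star)\rangle .
$$
As $\phi$ is arbitrary, $Mv$ has no pole at $\sigma_0^\star$.

It follows that $\E_{\sigma_0}$ and $\E_{\sigma_1}$ are orthogonal for $\sigma_1\neq\sigma_0^\star$, and that the pairing of $\E_{\sigma_0}$ with $\E_{\sigma_0^\star}$ is nondegenerate. So there is exactly one $v_{\sigma_0}\in\E_{\sigma_0}$ such that $v-v_{\sigma_0}$ is orthogonal to $\E_{\sigma_0^\star}$. It has the stated properties.
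\end{proof}

In particular, the sum of $\Dom_{\min}$ and the spaces $\E_{\sigma_0}$ is always direct.

\section{The maximal domain and the deficiency indices}\label{sec-main}

\begin{theorem}\label{Main}
Assume \textup{(i)--(iii)}. Suppose that \eqref{G} holds, or that at least one of $n_+$, $n_-$ is finite.
\begin{enumerate}[(a)]
\item We have $\Dom_{\min}=\{u\in\Dom_{\max};\ u_{\sigma_0}=0\text{ for all }\sigma_0\in\Sigma\}$, and
$$
\Dom_{\min}\oplus\bigoplus_{\sigma_0\in\Sigma}\E_{\sigma_0}
$$
is dense in $\Dom_{\max}$. It equals $\Dom_{\max}$ if $\Sigma$ is finite. Modulo $\Dom_{\min}$, the $\E_{\sigma_0}$ are precisely the generalized eigenspaces of $\hat\g$.
\item The closed $\kappa_\varrho$-invariant domains $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$ correspond bijectively to the families of $\g$-invariant subspaces $U_{\sigma_0}\subset\E_{\sigma_0}$, $\sigma_0\in\Sigma$, via
$$
\Dom=\{u\in\Dom_{\max};\ u_{\sigma_0}\in U_{\sigma_0}\text{ for all }\sigma_0\}=\overline{\Dom_{\min}+\textstyle\sum U_{\sigma_0}}.
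$$
The adjoint corresponds to the family $\E_{\sigma_0}\cap U_{\sigma_0^\star}^{[\perp]}$.
\item In $\N_0\cup\{\infty\}$ we have
$$
n_\pm=\frac12\sum_{\sigma_0\in\Sigma}\bigl(\dim\E_{\sigma_0}\pm\SF_{\sigma_0}[p]\bigr).
$$
\end{enumerate}
In particular, under \textup{(i)--(iii)} alone, $n_+-n_-=\sum_{\sigma_0}\SF_{\sigma_0}[p]$ unless $n_+=n_-=\infty$.
\end{theorem}

Under the assumptions of \cite{Krainer}, $\|p(\sigma)^{-1}\|$ is bounded for large $|\Re\sigma|$ in $\overline S$, see \cite[Lemma 7.1]{Krainer}. So \eqref{G} holds and $\Sigma$ is finite, and we recover \eqref{Expansion} and \eqref{Flow}.

The proof studies, for $u,v\in\Dom_{\max}$, the scalar meromorphic function
$$
F_{u,v}(\sigma)=\langle\tilde u(\sigma),h_v(\sigma^\star)\rangle,\qquad\sigma\in S.
$$
In the model its boundary values are $F^+=\langle u,A_{\max}v\rangle_{E_0}$ and $F^-=\langle (P^-)^{-1}A_{\max}u,P^+v\rangle_{E_0}=\langle A_{\max}u,v\rangle_{E_0}$. Both are integrable, and
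\begin{equation}\label{Boundary}
[\kappa_\varrho u,v]=\frac1{2\pi i}\int_\R\varrho^{is}\bigl(\varrho^mF^-(s)-F^+(s)\bigr)\,ds .
\end{equation}
The functions $\tilde u$ and $W^{-1}Mu_{\sigma_0}$ have the same principal part at $\sigma_0$. So Lemma~\ref{Model}(b) gives
\begin{equation}\label{Laurent}
\res_{\sigma=\sigma_0}(\sigma-\sigma_0)^jF_{u,v}(\sigma)=[(\g-\sigma_0)^ju_{\sigma_0},v],\qquad j\in\N_0.
\end{equation}

\begin{lemma}\label{NoPoles}
If $[\kappa_\varrho u,v]=0$ for all $\varrho>0$, then $F_{u,v}$ has no poles.
\end{lemma}
\begin{proof}
Let $\phi^\pm(t)=\int e^{its}F^\pm(s)\,ds$. By \eqref{Boundary}, $\phi^+=e^{mt}\phi^-$. Let $G$ be the Poisson integral in $S$ of the boundary data $F^\pm$. Its Fourier transform along $\Im\sigma=-y$ is
$$
\frac{\sinh t(m-y)}{\sinh tm}\phi^+(t)+\frac{\sinh ty}{\sinh tm}\phi^-(t)=e^{-ty}\phi^+(t).
$$
Since $|\phi^+(t)|\le C\min\{1,e^{mt}\}$, the function $G(\sigma)=\frac1{2\pi}\int e^{-it\sigma}\phi^+(t)\,dt$ is holomorphic in $S$. It has the same nontangential limits as $F_{u,v}$, so $F_{u,v}=G$.
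\end{proof}

The next two propositions go in the opposite direction.

\begin{proposition}\label{PL}
Assume \eqref{G}. If $F_{u,v}$ has no poles, then $[u,v]=0$.
\end{proposition}
\begin{proof}
Write $F=F_{u,v}$, and let $\Omega=\{\sigma\in S;\ R_-<\Re\sigma<R_+\}$. By \eqref{Pinv} there is a polynomial $b\ne0$ such that $bP^{-1}$ is bounded on $\Omega$. Then $|bF|\le C(\|h_u(\sigma)\|^2+\|h_v(\sigma^\star)\|^2)$ has a harmonic majorant, so $bF$ lies in the Hardy class $H^1$ of $\Omega$. Because $F$ is holomorphic, this remains true after removing from $b$ the zeros that lie in $\Omega$. Each remaining linear factor of $b$ maps $\Omega$ into a half-plane bounded by a line through $0$, and is therefore outer. So $F$ belongs to the Smirnov class of $\Omega$. Denoting harmonic measure by $\nu$, we obtain for $\varepsilon>0$ and $\tau\in\Omega$
\begin{equation}\label{Smirnov}
\log^+\frac{|F(\tau)|}\varepsilon\le\int_{\partial\Omega}\log^+\frac{|F|}\varepsilon\,d\nu^\Omega_\tau .
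\end{equation}

Fix $\tau=s_0-iy_0$ and $\varepsilon$. On the horizontal sides $\nu^\Omega_\tau\le\nu^S_\tau$. On the side $\Re\sigma=R$, where $R=R_\pm$ and $|R|$ is large, the density of $\nu^\Omega_\tau$ is at most that for the corresponding half-strip. The latter is
$$
\frac2m\sum_{n\ge1}e^{-n\pi|R-s_0|/m}\sin\frac{n\pi y_0}m\sin\frac{n\pi y}m\le C_\tau e^{-\pi|R|/m}\sin\frac{\pi y}m,
$$
where we used $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$. By \eqref{Point} and \eqref{Pinv}, at $\sigma=R-iy$ we have
$$
\log^+\frac{|F|}\varepsilon\le\log^+\|p(\sigma)^{-1}\|+\log^+\|p(\sigma^\star)^{-1}\|+\mu\log\langle R\rangle+\log^+\frac1{y(m-y)}+C.
$$
The weight $\sin\frac{\pi y}m$ is invariant under $\star$. Hence the contributions of the vertical sides to \eqref{Smirnov} tend to zero as $R_\pm\to\pm\infty$ along sequences provided by \eqref{G}. Thus \eqref{Smirnov} holds with $S$ in place of $\Omega$.

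By Jensen's inequality, $|F(\tau)|\le\int_{\partial S}\max\{|F|,\varepsilon\}\,d\nu^S_\tau$. Letting $\varepsilon\to0$, we see that $|F|$ is majorized by the Poisson integral of the integrable functions $|F^\pm|$. So $F\in H^1(S)$, and $\int F^+=\int F^-$. By \eqref{Boundary} this means $[u,v]=0$.
\end{proof}

If one deficiency index is finite, then $\hat\E_{\max}$ is a Pontryagin space, up to the sign of the form. We need three facts about such spaces \cite[Chapter IX]{Bognar}. Neutral subspaces are finite-dimensional. A closed nondegenerate subspace is again a Pontryagin space, with the induced topology. Finally, by Pontryagin's theorem, a bounded selfadjoint operator on an indefinite Pontryagin space has an eigenvector.

\begin{proposition}\label{Pontryagin}
Assume $\min\{n_+,n_-\}<\infty$. If $F_{u,v}$ has no poles, then $[u,v]=0$.
\end{proposition}
\begin{proof}
We first show that the $\E_{\sigma_0}$ span a dense subspace of $\hat\E_{\max}$. By Proposition~\ref{Components}, the orthogonal companion of their span is $X=\Dom_\infty/\Dom_{\min}$, where
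$$
\Dom_\infty=\{f\in\Dom_{\max};\ \tilde f\text{ is holomorphic in }S\}.
$$
This space is closed and invariant. Let $\hat\g_X$ be the generator on $X$.

Fix $\lambda\in S$ and put $\phi(\sigma)=e^{-(\sigma-\lambda)^2}$. Working in the model, define for $f\in\Dom_\infty$
$$
R_\lambda f=\frac{f-\phi\,\tilde f(\lambda)}{s-\lambda}.
$$
Then $P^+R_\lambda f$ is the boundary value of $(h_f-\phi P\tilde f(\lambda))/(\sigma-\lambda)\in\HH$, and $R_\lambda f\in\Dom_\infty$. The map $f\mapsto\tilde f(\lambda)$ is bounded, by Cauchy's formula on a circle avoiding $\Sigma$. So $R_\lambda$ is bounded on $\Dom_\infty$. It preserves $\HH$, and hence also $\Dom_{\min}$. We have $(s-\lambda)R_\lambda f\equiv f$ modulo $\HH$. If both $w$ and $f=(s-\lambda)w$ lie in $\Dom_\infty$, then $\tilde f=(\sigma-\lambda)\tilde w$, and so $R_\lambda f=w$. Therefore $R_\lambda$ induces a bounded inverse of $\hat\g_X-\lambda$. Thus $\hat\g_X$ has no spectrum in $S$, and by Lemma~\ref{Model}(c) it has no eigenvalues at all.

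The neutral subspace $X\cap X^{[\perp]}$ is finite-dimensional and invariant under the group. It contains no eigenvector, so it is zero and $X$ is a Pontryagin space. The bounded selfadjoint operator $(\hat\g_X+i\frac m2)^{-1}$ has no eigenvector, so $X$ is definite. Then $X$ is a Hilbert space on which $\varrho^{-m/2}\hat\kappa_\varrho$ is a unitary group. Its selfadjoint generator $\hat\g_X+i\frac m2$ has no real spectrum, which forces $X=0$.

Suppose $n_-<\infty$; the other case is symmetric. The spaces $\E_{\sigma_0}+\E_{\sigma_0^\star}$ are nondegenerate and mutually orthogonal, and their span is dense. So the sum of finitely many of them already has negative index $n_-$. Its orthogonal companion is a Hilbert space, and is the orthogonal sum of the remaining ones. Consequently $u=\sum u_{\sigma_0}$ converges in $\hat\E_{\max}$. By \eqref{Laurent}, $[u,v]=\sum[u_{\sigma_0},v]=0$.
\end{proof}

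\begin{proof}[Proof of Theorem~\ref{Main}]
Given $\g$-invariant subspaces $U_{\sigma_0}$, put
$$
\Dom'=\overline{\Dom_{\min}+\textstyle\sum U_{\sigma_0}},\qquad\Dom''=\{u\in\Dom_{\max};\ u_{\sigma_0}\in U_{\sigma_0}\text{ for all }\sigma_0\}.
$$
Then $\Dom'$ is invariant, and $\Dom'\subset\Dom''$ by Proposition~\ref{Components}. Let $u\in\Dom''$ and $v\in(\Dom')^{[\perp]}$. By \eqref{Laurent}, $F_{u,v}$ has no poles. So $[u,v]=0$ by Proposition~\ref{PL} or \ref{Pontryagin}. Hence $u\in(\Dom')^{[\perp][\perp]}=\Dom'$, and $\Dom'=\Dom''$.

The choices $U_{\sigma_0}=0$ and $U_{\sigma_0}=\E_{\sigma_0}$ give the assertions on domains in (a). The operator $\hat\g-\sigma_0$ is nilpotent on the image of $\E_{\sigma_0}$. Conversely, a generalized eigenvector with eigenvalue $\lambda$ is orthogonal to $\E_{\sigma_0^\star}$ for $\sigma_0\ne\lambda$, because $\hat\g+i\frac m2$ is symmetric. So all its components at points $\sigma_0\neq\lambda$ vanish. This proves (a).

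Now let $\Dom$ be closed and invariant, and put $U_{\sigma_0}=\Dom\cap\E_{\sigma_0}$. For $u\in\Dom$ and $v\in\Dom^{[\perp]}$, Lemma~\ref{NoPoles} and \eqref{Laurent} give $[(\g-\sigma_0)^ju_{\sigma_0},v]=0$. Hence $(\g-\sigma_0)^ju_{\sigma_0}\in\Dom$ for all $j\ge0$. So the $U_{\sigma_0}$ are $\g$-invariant and $\Dom'\subset\Dom\subset\Dom''$. This proves the bijection in (b). The description of the adjoint follows from $[u,v]=[u,v_{\sigma_0^\star}]$ for $u\in\E_{\sigma_0}$.

A finite-dimensional definite subspace of $\hat\E_{\max}$ remains definite under small perturbations. So by (a), $n_\pm$ is the sum of the positive, respectively negative, indices of the mutually orthogonal spaces $\E_{\sigma_0}+\E_{\sigma_0^\star}$. Off the central line both indices equal $\dim\E_{\sigma_0}=\dim\E_{\sigma_0^\star}$. On the central line they equal $\frac12(\dim\E_{\sigma_0}\pm\SF_{\sigma_0}[p])$ by \eqref{Green} and (L1). This proves (c).
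\end{proof}

\section{The Friedrichs and Krein extensions}

\noindent
Suppose $A\ge0$. Then $p\ge0$ on the central line, since $2\pi\langle Au,u\rangle$ is the integral of $\langle pMu,Mu\rangle$ over that line for $u\in C_c^\infty(\R_+;E_1)$. For $\sigma_0\in\Sigma$ on the central line let $\E_{\sigma_0,\frac12}\subset\E_{\sigma_0}$ be the unique $\g$-invariant Lagrangian subspace given by (L2).

\begin{theorem}
Let $A\ge0$ satisfy the hypotheses of Theorem~\ref{Main}, and let $u\in\Dom_{\max}$. Then $u$ lies in the domain $\Dom_F$ of the Friedrichs extension if and only if
$$
u_{\sigma_0}=0\ \text{ for }\Im\sigma_0>-\tfrac m2,\qquad u_{\sigma_0}\in\E_{\sigma_0,\frac12}\ \text{ for }\Im\sigma_0=-\tfrac m2 .
$$
The domain $\Dom_K$ of the Krein extension is described in the same way, with the first inequality reversed.
\end{theorem}
\begin{proof}
Both extensions are invariant \cite[Theorem 2.2]{MakarovTsekanovskii} and selfadjoint. By Theorem~\ref{Main}(b) each is given by a family with $U_{\sigma_0}=\E_{\sigma_0}\cap U_{\sigma_0^\star}^{[\perp]}$. On the central line this forces $U_{\sigma_0}=\E_{\sigma_0,\frac12}$. It remains to show that $\E_{\sigma_0}\subset\Dom_F$ for $\gamma=-\Im\sigma_0>\frac m2$, and that $\E_{\sigma_0}\subset\Dom_K$ for $\gamma<\frac m2$.

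Let $u=\omega w\in\E_{\sigma_0}$, and put $u_r=(\omega(x)-\omega(x/r))w\in C_c^\infty(\R_+;E_1)$. The function $A(u_r-u_{r'})$ is supported where $x\asymp r$ or $x\asymp r'$. So for some $k$,
$$
\langle A(u_r-u_{r'}),u_r-u_{r'}\rangle\le C\sum_{t\in\{r,r'\}}t^{2\gamma-m}\langle\log t\rangle^{2k}.
$$
If $\gamma>\frac m2$, then $u_r$ is Cauchy for the form of $A$ as $r\to0$, and $u_r\to u$ in $L^2_b$. Thus $u\in\Dom_F$. If $\gamma<\frac m2$, then $u_r$ is Cauchy for the form as $r\to\infty$, and $\|Au_r-A_{\max}u\|\le Cr^{\gamma-m}\langle\log r\rangle^k\to0$. By Ando and Nishio \cite{AndoNishio}, the existence of a sequence in $\Dom_{\min}$ with these two properties characterizes the elements of $\Dom_K$.
\end{proof}

\section{The growth condition and its optimality}

\noindent
We first give a criterion for \eqref{G} that involves only the coefficients.

\begin{theorem}\label{Singular}
Assume \textup{(i)--(iii)}, and suppose that $a_j:E_1\to E_0$ is compact with $s_n(a_j)=o((\log n)^{-j})$ for $1\le j\le\mu$. Then \eqref{G} holds.
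\end{theorem}
\begin{proof}
Let $p(\sigma_1)$ be invertible and $b_j=a_jp(\sigma_1)^{-1}$. Then
$$
p(\sigma)p(\sigma_1)^{-1}=1+\sum_{j\ge1}(\sigma^j-\sigma_1^j)b_j .
$$
For large $R$ let $n=\lceil e^{\pi R/(2m)}\rceil$ and $B=\{|\sigma-\sigma_1|\le3R\}$. Write $b_j=b_j'+b_j''$, where $b_j'$ has rank less than $n$ and $\|b_j''\|=s_n(b_j)=o(R^{-j})$. Split the sum above accordingly as $K'+K''$. For large $R$ we have $\|K''\|\le\frac12$ on $B$, and
$$
p(\sigma)p(\sigma_1)^{-1}=(1+K)(1+K''),\qquad K=K'(1+K'')^{-1}.
$$
Here $K$ is holomorphic, $K(\sigma_1)=0$, and $\|K\|\le CR^\mu$ on $B$. The ranges of all $K(\sigma)$ lie in a fixed space of dimension $N\le\mu n$. The determinant $d=\det(1+K)$ is holomorphic and satisfies
$$
d(\sigma_1)=1,\qquad|d|\le(1+\|K\|)^N,\qquad|d|\,\|(1+K)^{-1}\|\le2(1+\|K\|)^N .
$$
Hence $\log^+\|p^{-1}\|\le Cn\log R+\log^-|d|$ on $B$. By subharmonicity the area integral of $\log|d|$ over $B$ is nonnegative, so
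$$
\int_B\log^-|d|\le\int_B\log^+|d|\le CR^2n\log R .
$$
For large $R$ both rectangles $\{\sigma\in S;\ R\le\pm\Re\sigma\le2R\}$ lie in $B$. Each of them therefore contains a cross section on which the integral of $\log^+\|p^{-1}\|$ is at most $CRn\log R=o(e^{\pi R/m})$.
\end{proof}

\begin{example}
Let $Y$ be a closed Riemannian manifold. Let $a_0$ be an elliptic differential operator of order $d\geq 1$ on $Y$, and let $a_1,\dots,a_\mu$ have order less than $d$. Take $E_0=L^2(Y)$ and $E_1=H^d(Y)$. Then (i) holds, (ii) is formal symmetry, and $s_n(a_j)=O(n^{-1/\dim Y})$ for $j\ge1$. So Theorem~\ref{Main} applies to every such symmetric pencil that is invertible somewhere. This includes the hyperbolic pencil $\Delta_Y-(\sigma+i\frac m2)^2$, $\Delta_Y\ge0$, which has infinitely many roots on the central line. Likewise, Theorem~\ref{Main} applies to every symmetric matrix polynomial with $\det p\not\equiv0$, whatever its leading coefficient.
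\end{example}

\begin{theorem}\label{Counter}
For all $m,\varepsilon>0$ there is a pencil $p(\sigma)=a_0+a_1\sigma$ that satisfies \textup{(i)--(iii)} and has the following properties.
\begin{enumerate}[(a)]
\item $p(\sigma)$ is invertible for every $\sigma\in\C$, and
$$
\|p(s-iy)^{-1}\|\le C\exp(\varepsilon e^{\pi s/m}),\qquad s\in\R,\ 0\le y\le m .
$$
\item The embedding $E_1\hookrightarrow E_0$ is compact, and $s_n(a_1)=O(1/\log n)$.
\item $n_+=n_-=\infty$. In particular, \eqref{Expansion} fails.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a=\varepsilon/2$. For $\Re\alpha\ge0$ let $J^\alpha$ be the compression to $L^2(0,a)$ of the Fourier multiplier $(1+i\xi)^{-\alpha}$ on $L^2(\R)$. For $\Re\alpha>0$ this multiplier is convolution with $1_{t>0}\,e^{-t}t^{\alpha-1}/\Gamma(\alpha)$. It therefore preserves each $L^2(b,\infty)$, and so the compressions satisfy $J^\alpha J^\beta=J^{\alpha+\beta}$. The family is strongly continuous on $\Re\alpha\geq0$ and holomorphic in the interior. Write $J^\alpha=e^{-\alpha L}$, so that $-iL$ generates the boundary group $J^{i\tau}$. For $\alpha\ge0$ and $\tau\in\R$, Plancherel's theorem, Young's inequality and Stirling's formula give
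\begin{equation}\label{J}
\|J^{i\tau}\|\le e^{\pi|\tau|/2},\quad\|J^\alpha\|\le\min\Bigl\{1,\frac{a^\alpha}{\Gamma(\alpha+1)}\Bigr\},\quad\|J^{2+i\tau}\|\le C\frac{e^{\pi|\tau|/2}}{\langle\tau\rangle^{3/2}} .
\end{equation}

The first estimate implies $|\Im\langle Le,e\rangle|\le\frac\pi2\|e\|^2$ on $\Dom(L)$. Hence $L=L_0+iK$ with $K$ bounded and selfadjoint and $L_0$ symmetric. As a bounded perturbation of a group generator, $iL_0$ generates a group, so $L_0$ is selfadjoint. In particular $\Dom(L^*)=\Dom(L)$.

By the second estimate, $(L-\lambda)^{-1}=\int_0^\infty e^{\alpha\lambda}J^\alpha\,d\alpha$ exists for every $\lambda\in\C$. Its norm is at most $1/|\Re\lambda|$ for $\Re\lambda<0$. With $r=ae^{\Re\lambda}$, it is also at most
$$
\int_0^\infty\frac{r^\alpha}{\Gamma(\alpha+1)}\,d\alpha\le2(1+r)e^r .
$$

Put $T=\frac m\pi L$, $E_0=L^2(0,a)^2$, $E_1=\Dom(L)^2$, and
$$
p(\sigma)=\begin{bmatrix}0&\zeta-T^*\\ \zeta-T&0\end{bmatrix},\qquad\zeta=\sigma+i\tfrac m2 .
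$$
Then (i)--(iii) hold, and $p(\sigma)$ is always invertible. The resolvent bounds and the identity $T(\zeta-T)^{-1}=\zeta(\zeta-T)^{-1}-1$ give (a).

For (b), note that $(1+L)^{-1}$ is the compression of the multiplier $(1+\log(1+i\xi))^{-1}$. The part with $|\xi|\le N$ has Hilbert--Schmidt norm $O(\sqrt N)$, and the rest has norm $O(1/\log N)$. The choice $N=\sqrt n$ gives $s_n((1+L)^{-1})=O(1/\log n)$, which proves (b).

For (c), choose $e\in J^2L^2(0,a)$ and $f\in(J^2)^*L^2(0,a)$ with $\langle e,f\rangle\ne0$. This is possible since $J^4\ne0$. Define
$$
u=\begin{bmatrix}\omega x^{m/2}x^{iT}e\\0\end{bmatrix},\qquad v=\begin{bmatrix}0\\ \omega x^{m/2}x^{iT^*}f\end{bmatrix}.
$$
These functions are smooth on $\R_+$ with values in $E_1$. We have $x^{iT}=J^{i\tau}$ with $\tau=-\frac m\pi\log x$, and $x^{iT^*}=(x^{-iT})^*$. By the last estimate in \eqref{J}, the norms of $u(x)$ and $v(x)$ are $O(\langle\log x\rangle^{-3/2})$ as $x\to0$. So $u,v\in L^2_b$. Both are annihilated by $p(xD_x)$ near $x=0$, and hence lie in $\Dom_{\max}$. Since $\langle x^{iT}e,x^{iT^*}f\rangle=\langle e,f\rangle$, we find
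$$
\langle A_{\max}u,v\rangle=\langle e,f\rangle\int_0^\infty(xD_x\omega)\,\omega\,\frac{dx}x=\frac i2\langle e,f\rangle,\qquad\langle u,A_{\max}v\rangle=-\frac i2\langle e,f\rangle .
$$
Thus $[u,v]=\langle e,f\rangle\ne0$, and $\Dom_{\max}\ne\Dom_{\min}$ although $\Sigma=\emptyset$. By Theorem~\ref{Main}, neither deficiency index can be finite.
\end{proof}

\begin{corollary}\label{Majorant}
For any function $\Phi:\R\to[1,\infty)$ the following are equivalent.
\begin{enumerate}[(a)]
\item Formula \eqref{Expansion} holds for every pencil that satisfies \textup{(i)--(iii)} and, with some constant $C$, the estimate $\|p(s-iy)^{-1}\|\le C\Phi(s)$ for $0\le y\le m$ and all large $|s|$.
\item $\liminf e^{-\pi|s|/m}\log\Phi(s)=0$, both as $s\to+\infty$ and as $s\to-\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The estimate in (a) makes $\Sigma$ finite, and together with (b) it implies \eqref{G}. So (b) implies (a) by Theorem~\ref{Main}. If (b) fails at $+\infty$, then for small $\varepsilon$ the pencil of Theorem~\ref{Counter} satisfies the estimate and violates \eqref{Expansion}. If (b) fails at $-\infty$, use the same construction with $-T$ in place of $T$.
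\end{proof}

\end{document}
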